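\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bs}{\bm{\sigma}}
\newcommand{\bn}{\bm{n}}
\newcommand{\bk}{\bm{k}}
\newcommand{\bK}{\bm{K}}
\newcommand{\hq}{\hat{\bm q}}

\begin{document}

\title{Exact bounds on electroweak properties of the nucleon\\
in covariant quark models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The charge radii, magnetic moments and axial charge of the nucleon are
obtained in closed form in the point-form spectator approximation, for an
arbitrary three-quark wave function. They obey inequalities that involve
neither the interaction nor the quark mass. The measured $\mu_p$ and $g_A$
require $r_p\ge0.88$~fm, against the observed $0.841$~fm. In models without
orbital angular momentum, such as the Goldstone-boson-exchange model, the
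measured magnetic moments require $r_p^2+2r_n^2\ge0.72$~fm$^2$, against the
observed $0.48$~fm$^2$. The discrepancies left by this approach therefore
cannot all be removed by any change of the Hamiltonian.
\end{abstract}

A constituent quark model describes a baryon through a mass operator acting
on three-quark states. Its electroweak predictions require a current operator
as well. When a prediction misses the data, a calculation with one
Hamiltonian cannot tell whether the wave function or the current is
responsible. That takes a statement valid for all wave functions.

The question is of particular interest in the point form of relativistic
quantum mechanics, where boosts are free of interactions. Boffi et
al.~\cite{source} combined the Goldstone-boson-exchange (GBE) model with the
point-form spectator approximation (PFSA) for point-like quarks and came close
to the measured form factors without fitting them. The updated
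predictions~\cite{boffi,melde} are $r_p^2=0.824$~fm$^2$,
$r_n^2=-0.135$~fm$^2$, $\mu_p=2.70$, $\mu_n=-1.70$ and $g_A=1.15$. Thus the
proton radius is too large, while the moments and the axial charge are too
small in magnitude. Later work treated other interactions and the
normalization of the current~\cite{melde}, the flavour
decomposition~\cite{flavour}, and families of model wave
functions~\cite{coester}. The radius was found to scale with the inverse mass
of the bound state, and to stay finite when the model wave functions shrink to
a point~\cite{coester,despl}. A conflict between radius and magnetic moments
was noticed for oscillator states in a related quasipotential
model~\cite{quasi}. In the front form, Brodsky and Schlumpf~\cite{brodsky}
observed numerically that relations among these observables depend little on
the shape of the wave function. To our knowledge, no relation between them has
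been proved for all wave functions in PFSA.

Here such relations are derived. Consider three point-like quarks of common
mass $m$ in any normalized state with $J^P=\frac12^+$ and isospin $\frac12$,
symmetric under permutations apart from colour. Let $M$ be the nucleon mass,
with magnetic moments in units of $e/2M$. Take the standard PFSA current,
eqs.~(22), (23) and (25) of ref.~\cite{melde}. Then, \emph{for every such
state and every $m$},
\begin{align}
M^2r_p^2&\ge15\,\mu_p-25.15, \label{I}\\
M^2r_p^2&\ge16.5\,\mu_p+12\,g_A-43.85. \label{II}
\end{align}
Tensor, spin-orbit, three-body and nonlocal forces are all allowed. If the
state has total orbital angular momentum $L=0$, with arbitrary mixed-symmetry
components, then also
\begin{equation}
M^2(r_p^2+2r_n^2)\ge-45\,(\mu_p+2\mu_n)-30. \label{III}
\end{equation}
This case includes the GBE and one-gluon-exchange models of
refs.~\cite{source,boffi,melde}. The data violate all three inequalities.

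The derivation uses two known ideas. Le Yaouanc, Oliver and
Raynal~\cite{lor} bounded heavy-quark form factors by viewing them as matrix
elements of a unitary representation of the Lorentz group. Haupt, Metsch and
Petry~\cite{haupt} expressed radii and magnetic moments as expectation values
in the Salpeter approach. The new step is to compare the radius and magnetic
moment operators of a light struck quark in every partial wave of the
spectators.

Let quark 1 be struck. In the nucleon rest frame it has momentum
$\bk=k\bn=-\bk_2-\bk_3$, energy $\omega$ and Pauli matrices $\bs$. The
spectator pair has energy $\Omega=\omega_2+\omega_3$ and invariant mass
$\sqrt s\ge2m$. Put
\begin{equation}
x=\frac m\omega,\quad v=\frac k\omega,\quad z=\frac\Omega\omega,\quad
y=\frac{\sqrt s}\omega;\qquad
v^2=1-x^2=z^2-y^2,\quad z^2\ge1+3x^2. \label{kin}
\end{equation}
The subscripts $n$ and $\perp$ denote components along and orthogonal to
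$\bn$. The wave function $\psi$ is normalized with the measure
$d^3k_2\,d^3k_3$. The boost generator of the two free spectators has the two
standard forms~\cite{bt}
\begin{equation}
\bK=\sum_{i=2,3}\left[\frac{\rm i}2\{\omega_i,\nabla_i\}
+\frac{\bk_i\times\bs_i}{2(\omega_i+m)}\right]
=-\frac{\rm i}2\{\Omega,\nabla_k\}-\frac{\bk\times\bm j}{\Omega+\sqrt s}.
\label{K}
\end{equation}
In the second form $s$ is held fixed, and $\bm j$ is the angular momentum of
the pair in its own rest frame, with $j=0,1,2,\dots$ Introduce the orthonormal
Dirac spinors
\begin{equation}
u=\begin{pmatrix}\cos\theta\\ \sin\theta\,\sigma_n\end{pmatrix},\qquad
u'=\begin{pmatrix}-\sin\theta\\ \cos\theta\,\sigma_n\end{pmatrix},\qquad
\cos2\theta=x,\quad\sin2\theta=v,
\end{equation}
and set $\Phi=u\psi$.

In the Breit frame the nucleons have rapidities $\mp\chi/2$ along $\hq$, with
$Q=2M\sinh(\chi/2)$. In the PFSA amplitude of ref.~\cite{melde} the powers of
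the free mass $M_0=\omega+\Omega$ cancel against the normalization factor of
the current. The spectator delta functions, energy factors and Wigner
rotations together form the kernel of the unitary operator
$U=\exp(-{\rm i}\chi\,\hq\cdot\bK)$. The Wigner rotations of the struck quark
turn its spinors into $\exp(\mp\chi\,\hq\cdot\bm\alpha/4)\,u$. The amplitude
divided by $2M$ is therefore exactly
\begin{equation}
3\,\av{\Phi|\,e_1\,e^{\chi\hq\cdot\bm\alpha/4}\,\gamma^0\gamma^\mu\,
e^{-\chi\hq\cdot\bm\alpha/4}\,U\,|\Phi}.
\end{equation}
For the axial current $e_1\gamma^\mu$ is replaced by
$\tau^3_1\gamma^\mu\gamma_5$, taken in the proton. Multiplying out the Dirac
matrices gives
\begin{equation}
\begin{aligned}
G_E&=3\av{\Phi|e_1U|\Phi},\\
G_M\,\bs^N_T&=3\av{\Phi|e_1\,[\bm\Sigma_T
 +{\rm i}\coth(\chi/2)\,\bm\alpha\times\hq]\,U|\Phi},\\
G_A\,\bs^N_T&=3\av{\Phi|\tau_1^3\,[\bm\Sigma_T
 +{\rm i}\tanh(\chi/2)\,\bm\alpha\times\hq]\,U|\Phi}.
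\end{aligned} \label{ff}
\end{equation}
Here $\bm\Sigma=\gamma_5\bm\alpha$, the matrices $\bs^N$ act on the nucleon
spin, and $T$ means transverse to $\hq$. Now expand in $\chi$. The matrix
elements of $\bm\alpha$ and $\bK$ vanish by parity, and those of rank-two
tensors because $J=\frac12$. Hence the operator for $M^2r^2$ is $\bK^2$, that
for $\mu$ is $\bm\Sigma+\bm\alpha\times\bK$, and that for $g_A$ is
$\bm\Sigma$.

It is convenient to couple the nucleon spin to an auxiliary spin $\bs_0/2$ and
form the singlet
$\Psi=(\psi_\uparrow\otimes{\downarrow}-\psi_\downarrow\otimes{\uparrow})/\sqrt2$.
A vector operator $\bm V$ with nucleon matrix $V\bs^N$ then has
$3V=-\av{\bs_0\cdot\bm V}$. Let $\Pi_I$ project on isospin $I=0,1$ of the
pair. The three operators $\Pi_0$ belonging to the three pairs add up to
$\frac32$ for total isospin $\frac12$. By permutation symmetry, both states
$\Psi_I=\sqrt2\,\Pi_I\Psi$ are thus normalized. Denote by $R_I$, $\mu_I$ and
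$g_I$ the values of the three operators above in $u\Psi_I$. Within total
isospin $\frac12$ one has $\tau_1^3=\pm(\Pi_0-\frac13\Pi_1)$ for proton and
neutron, so that
\begin{equation}
\begin{gathered}
R_0=M^2r_p^2,\qquad R_1=M^2(r_p^2+2r_n^2),\\
\mu_0=\mu_p,\qquad \mu_1=\mu_p+2\mu_n,\qquad g_A=\tfrac12(3g_0-g_1).
\end{gathered} \label{iso}
\end{equation}
The index $I$ is dropped where it plays no role. We take $R$ finite, since
otherwise there is nothing to prove.

The lower Dirac components can be eliminated exactly. Let
$\bm\ell=-{\rm i}\bk\times\nabla_k$. From eq.~(\ref{K}),
\begin{equation}
\bn\cdot\bK=-{\rm i}D,\quad D=\Omega\,\partial_k+\frac k{2\Omega},\qquad
v\,\bn\times\bK=z(\bm\ell+\bm j)_\perp-y\,\bm j_\perp .
\end{equation}
One has $\Omega\,\partial_k\theta=zx/2$ and
$\sigma_n\bm\ell\,\sigma_n=\bm\ell+\bs_\perp$, and the singlet condition reads
$(\bm\ell+\bm j)\Psi=-\frac12(\bs_0+\bs)\Psi$. These give
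\begin{equation}
\bn\cdot\bK\,u\Psi=-{\rm i}\Big(uD+\frac{zx}2\,u'\Big)\Psi,\qquad
\bn\times\bK\,u\Psi=\Big(-\frac1v\,u\bm\Lambda+\frac z2\,u'\bs_\perp\Big)\Psi,
\label{split}
\end{equation}
where
\begin{equation}
\bm\Lambda=\frac z2(\bs_0+x\bs)_\perp+y\,\bm j_\perp,\qquad
\bm\Lambda\Psi=-\Big[v\,\bn\times\bK+\frac z2(1-x)\bs_\perp\Big]\Psi .
\label{Lam}
\end{equation}
With $\tilde{\bs}=\bn\sigma_n+x\bs_\perp$, the spinor matrix elements are
$u^\dagger\bm\Sigma u=\tilde{\bs}$, $u^\dagger\bm\alpha u=v\bn$ and
$u^\dagger\bm\alpha u'=x\bn+{\rm i}\,\bn\times\bs$. Insert
$\bK=\bn(\bn\cdot\bK)-\bn\times(\bn\times\bK)$ in $\bm\alpha\times\bK$. The
terms with $u$ in eq.~(\ref{split}) contribute $-\bm\Lambda$, and those with
$u'$ contribute
\[
-\frac z2\,(x\bn+{\rm i}\,\bn\times\bs)\times({\rm i}x\bn+\bn\times\bs)
=z\tilde{\bs}.
\]
The static properties of an arbitrary wave function are therefore
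\begin{align}
R&=\|D\Psi\|^2+\Big\langle\frac{2+x^2}4\,z^2
   +\frac{\bm\Lambda^2}{v^2}\Big\rangle, \label{R}\\
3g&=\av{O},\qquad O=-\bs_0\cdot\tilde{\bs}, \label{g}\\
3\mu&=\av{\Theta},\qquad \Theta=(1+z)\,O+\bs_0\cdot\bm\Lambda . \label{mu}
\end{align}

Only the first term of $R$ contains a derivative. For a real polynomial
$\varphi(x)$, expand $\|(D+v\varphi)\Psi\|^2\ge0$ and integrate by parts in
$k$. The boundary terms vanish, because $k^3|\Psi|^2$ tends to zero along
suitable sequences $k\to0,\infty$ for a normalizable state. The result is the
uncertainty relation
\begin{equation}
\|D\Psi\|^2\ge\av{za-v^2\varphi^2},\qquad
a(x)=(2+x^2)\,\varphi-xv^2\,\frac{d\varphi}{dx}. \label{unc}
\end{equation}

The other operators are finite matrices at fixed $\bk$, $s$ and $j$. Since
$\bn\cdot\bm\ell=0$, the state satisfies
$j_n+\frac12(\sigma_{0n}+\sigma_n)=0$. There are two states $|0\rangle$ with
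$j_n=0$, in which $\bs_0$ and $\bs$ form a singlet or a triplet. Label them by
$\xi=x$ and $\xi=-x$ respectively, so that
$(\bs_0+x\bs)_\perp|0\rangle=(1-\xi)\,\bs_{0\perp}|0\rangle$. Let
$\nu^2=j(j+1)$. For $j\ge1$ each of them has a normalized partner
$|1\rangle=\nu^{-1}\bs_{0\perp}\cdot\bm j_\perp|0\rangle$ with $j_n^2=1$, and
these four states form an orthonormal basis. In each block
$\{|0\rangle,|1\rangle\}$ one finds $O={\rm diag}(1+2\xi,-1)$ and
\begin{equation}
\begin{aligned}
\Theta&=\begin{pmatrix}1+2\xi+z(2+\xi)&y\nu\\ y\nu&-1\end{pmatrix},\\
\bm\Lambda^2&=\begin{pmatrix}\frac12z^2(1-\xi)^2+y^2\nu^2&zy\nu(1-\xi)\\
zy\nu(1-\xi)&\frac12z^2(1+x^2)+y^2(\nu^2-1)\end{pmatrix}.
\end{aligned} \label{mat}
\end{equation}
For $j=0$ only the upper left entries exist. In particular
\begin{equation}
-1\le O\le1+2x. \label{O}
\end{equation}

Orbital motion can enlarge the magnetic moment, but it also enlarges the
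radius. The central point is that no channel does better than the singlet with
$j=0$. Precisely, for $3\le b\le5.8$,
\begin{equation}
\bm\Lambda^2-bv^2\,\Theta\ \ge\ \tfrac12z^2(1-x)^2-bv^2h,\qquad
h=1+2x+z(2+x). \label{key}
\end{equation}
To prove this, call $\Delta$ the difference of the two sides. Its entries are
\[
\begin{gathered}
\Delta_{00}=y^2\nu^2+(x-\xi)\,[z^2+bv^2(2+z)],\qquad
\Delta_{01}=y\nu\,[z(1-\xi)-bv^2],\\
\Delta_{11}=xz^2+y^2(\nu^2-1)+bv^2(h+1).
\end{gathered}
\]
Since $\Delta_{00}\ge y^2\nu^2$, the case $j=0$ is settled. For $\nu^2\ge2$
the diagonal entries are nonnegative, and only the determinant has to be
checked. Using $y^2=z^2-v^2$ and $z\ge1$,
\[
\begin{aligned}
\Delta_{11}-[z(1-x)-bv^2]^2
&\ge x(3-x)z^2+v^2\big\{b\,[2+2x+z(4-x)]-1-b^2v^2\big\}\\
&\ge v^2(6b-1-b^2)\ge0 .
\end{aligned}
\]
This settles $\xi=x$. It also settles $\xi=-x$ when $z\le b(1-x)$, because
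then $0\le bv^2-z(1+x)\le bv^2-z(1-x)$.

There remains $\xi=-x$ with $z>b(1-x)$, where $\Delta_{01}\ge0$. In this
region $z^2\ge1+x$: for $x\ge\frac13$ by eq.~(\ref{kin}), and for $x<\frac13$
because $z>2$. Hence $y^2\ge X$, where $X=xz^2$, and
\[
\begin{aligned}
\Delta_{00}\Delta_{11}&\ge(2X+y^2\nu^2)\,[X+y^2(\nu^2-1)]\\
&=\nu^2(X+y^2)^2+(\nu^2-2)(\nu^2y^4+Xy^2-X^2)\ \ge\ \nu^2(X+y^2)^2 .
\end{aligned}
\]
Finally $\nu(X+y^2)-\Delta_{01}=\nu(z-y)\,[xz-y+by(z+y)]\ge0$, which completes
the proof of eq.~(\ref{key}).

Combining eqs.~(\ref{R})--(\ref{unc}), (\ref{O}) and (\ref{key}), one has for
any $c\ge0$
\begin{equation}
R-3b\mu-3cg\ge\Big\langle\frac{4+x^2+x^3}{4(1+x)}\,z^2-Bz-v^2\varphi^2
-(b+c)(1+2x)\Big\rangle,
\end{equation}
where $B(x)=b(2+x)-a(x)$. Completing the square in $z$ shows that
$R\ge3b\mu+3cg-A$ whenever the polynomial
\begin{equation}
P=(4+x^2+x^3)\,[A-v^2\varphi^2-(b+c)(1+2x)]-(1+x)B^2 \label{P}
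\end{equation}
is nonnegative on $[0,1]$.

Two such choices are given in the first two columns of table~\ref{tab}.
Positivity is checked by dividing $P$ by $(x-x_0)^2$. The remainder is linear
and positive at both ends of the interval. All partial sums of the
coefficients of the quotient are positive, so the quotient is positive on
$[0,1]$ by Abel summation. For $I=0$ the first column proves eq.~(\ref{I}).
The second gives
\begin{equation}
M^2r_p^2\ge16.5\,\mu_p+18\,g_0-41.85, \label{IIa}
\end{equation}
which is used below for the axial charge.

\begin{table}[t]
\centering
\begin{tabular}{l|rr|rr|rr}
\hline
 &\multicolumn{2}{c|}{eq.~(\ref{I})}&\multicolumn{2}{c|}{eq.~(\ref{II})}
 &\multicolumn{2}{c}{eq.~(\ref{III})}\\ \hline
$b,\ c,\ A$&\multicolumn{2}{c|}{$5,\ 0,\ 25.15$}
 &\multicolumn{2}{c|}{$5.5,\ 6,\ 41.85$}&\multicolumn{2}{c}{$5,\ 0,\ 30$}\\
$\varphi$&\multicolumn{2}{c|}{$4.3-1.1x$}&\multicolumn{2}{c|}{$5.25-1.3x$}
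 &\multicolumn{2}{c}{$4.3-1.1x$}\\
$x_0$&\multicolumn{2}{c|}{$0.45$}&\multicolumn{2}{c|}{$0.55$}
 &\multicolumn{2}{c}{$0.215$}\\ \hline
 &$P$&quotient&$P$&quotient&$P$&quotient\\
$x^0$&$4.68$&$22.22$&$10.9$&$35.08$&$1.06$&$21.37$\\
$x^1$&$-21.20$&$-5.21$&$-44.45$&$-19.12$&$-8.16$&$21.99$\\
$x^2$&$28.53$&$8.04$&$58.4875$&$7.83$&$10.90$&$-22.07$\\
$x^3$&$-15.59$&$-15.55$&$-33.3525$&$-18.56$&$31.84$&$7.90$\\
$x^4$&$22.55$&$2.56$&$29.16$&$3.00$&$-25.63$&$-3.63$\\
$x^5$&$-18.59$&$-3.63$&$-23.4$&$-5.07$&$9.46$&\\
$x^6$&$5.83$&&$8.58$&&$-3.63$&\\
$x^7$&$-3.63$&&$-5.07$&&&\\ \hline
remainder at $x=0,\,1$&\multicolumn{2}{c|}{$0.181,\ 0.030$}
 &\multicolumn{2}{c|}{$0.287,\ 0.214$}&\multicolumn{2}{c}{$0.072,\ 0.087$}\\
\hline
\end{tabular}
\caption{The polynomials of eq.~(\ref{P}) (first two columns) and
eq.~(\ref{P3}) (third column), and their division by $(x-x_0)^2$. The
coefficients of $P$ are exact. Quotients and remainders are rounded.}
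\label{tab}
\end{table}

For the neutron, assume now $L=0$. The three quark spins and the auxiliary
spin then form a singlet by themselves. Between such states $\bs_0$ vanishes,
and $-\sigma_0^\alpha\sigma_i^\beta$ reduces to $\delta^{\alpha\beta}S_i$,
where $S_i=-\frac13\bs_0\cdot\bs_i$. Use the second expression in
eq.~(\ref{Lam}) with the first form of $\bK$. The gradient terms drop out, and
eqs.~(\ref{g}) and (\ref{mu}) become
\begin{equation}
3g=\av{(1+2x)S_1},\qquad 3\mu=\av{hS_1+t_2S_2+t_3S_3},\qquad
t_i=-\frac{v\,\bn\cdot\bk_i}{\omega_i+m}. \label{L0}
\end{equation}
Write $t_{2,3}=t\pm d$. Clearly $|t|,|d|\le v$. The odd map
$\bm F(\bm p)=\bm p/(\omega_p+m)$ is the gradient of a convex function, so
$(\bk_2+\bk_3)\cdot[\bm F(\bk_2)+\bm F(\bk_3)]\ge0$, which means $t\ge0$.

The four-spin singlet space is two-dimensional. On it the operators
$\frac12(3S_i-1)$ are Pauli matrices along three coplanar directions at
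$120^\circ$. Since $h\ge3(1+x)$, the lower eigenvalue of the magnetic operator
in eq.~(\ref{L0}) satisfies
\[
\frac{h+2t}3-\frac23\sqrt{(h-t)^2+3d^2}\ \ge\ \frac h3-\frac23\sqrt{h^2+3v^2}
\ \ge\ -\frac h3-\frac{v^2}h\ \ge\ -\frac{(1+z)(2+x)}3 .
\]
Drop $\bm\Lambda^2$ from eq.~(\ref{R}) and use eq.~(\ref{unc}). Then
\[
R+9b\mu\ge\av{\tfrac14(2+x^2)z^2-Bz-v^2\varphi^2-b(2+x)},
\]
and the right-hand side is at least $-A$ if
\begin{equation}
P=(2+x^2)\,[A-v^2\varphi^2-b(2+x)]-B^2\ge0\quad\text{on }[0,1]. \label{P3}
\end{equation}
The third column of table~\ref{tab}, applied with $I=1$, proves
eq.~(\ref{III}).

Permutation symmetry has further simple consequences. If $f(\omega)/\omega$
decreases with $\omega$, then in the full state $\Psi$
\begin{equation}
\av{(z-2)f}=\frac13\sum_{i<l}\Big\langle(\omega_l-\omega_i)
\Big(\frac{f(\omega_i)}{\omega_i}-\frac{f(\omega_l)}{\omega_l}\Big)
\Big\rangle\ge0. \label{perm}
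\end{equation}
Take $f=2+x^2$ and a constant $\varphi>0$, and use $z^2\ge4z-4$ in
eq.~(\ref{R}). This gives
$\frac12(R_0+R_1)\ge(2\varphi+1)(3-\av{v^2})-\varphi^2\av{v^2}$. The best
$\varphi$ yields, with no restriction on $L$,
\begin{equation}
M^2(r_p^2+r_n^2)\ge\frac9{\av{v^2}}-3\ge6. \label{floor}
\end{equation}
The finite size found in refs.~\cite{coester,despl} for particular systems is
thus unavoidable for the nucleon: $r_p^2+r_n^2\ge0.26$~fm$^2$ however compact
the wave function is.

For comparison, consider a fully symmetric spatial $S$ wave, as produced by
confinement alone. The averages of $(S_1,S_2,S_3)$ are $(1,0,0)$ for $I=0$ and
$(-\frac13,\frac23,\frac23)$ for $I=1$. Equation~(\ref{L0}), together with
eq.~(\ref{perm}) for $f=2+x$, gives
\begin{equation}
g_A=\tfrac59\av{1+2x},\qquad \mu_p=\tfrac13\av h\ge1+\tfrac65g_A,\qquad
2\mu_p+3\mu_n=\tfrac23\av t\ge0 .
\end{equation}
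The published values for this case~\cite{boffi,melde}, $\mu_p=2.65$,
$\mu_n=-1.73$ and $g_A=1.29$, satisfy both inequalities by about $0.1$.
Experimentally $2\mu_p+3\mu_n=-0.15$.

The axial charge of an arbitrary wave function is controlled by
eq.~(\ref{O}). It gives $g_1\ge-\frac13$, and then eq.~(\ref{iso}) implies
\begin{equation}
1+2\av x_{I=0}\ \ge\ 3g_0\ \ge\ 2g_A-\tfrac13 . \label{ga}
\end{equation}
Inserting the second inequality in eq.~(\ref{IIa}) proves eq.~(\ref{II}).

The bounds survive the usual ways of giving the quarks a size. A common Dirac
form factor with nonnegative mean square radius can only increase $R_0$ and
$R_1$, and leaves the magnetic moments unchanged. A quark axial charge
$0<g_A^q\le1$ can only lower a positive $g_A$. Equations
(\ref{I})--(\ref{III}) hold in both cases.

The normalization ambiguity of the current can be included as well. The family
in eq.~(29) of ref.~\cite{melde} multiplies the standard integrand by
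$\cosh[\sqrt\kappa\,\ln(M_0'/M_0)]$, with $0\le\kappa\le\frac94$. The member
fitted to data there has $\kappa=1$. At fixed spectator momenta
$\ln(M_0'/M_0)=\chi v\,\bn\cdot\hq+O(\chi^2)$. Hence $\mu$ and $g_A$ are
unchanged, and $R$ is replaced by $R-\kappa\av{v^2}$. The right-hand side of
eq.~(\ref{III}) is lowered by at most $\kappa$. For $g_A\ge\frac23$,
eq.~(\ref{ga}) gives $\av{v^2}_{I=0}\le1-(g_A-\frac23)^2$, and eq.~(\ref{II})
becomes
\begin{equation}
M^2r_p^2\ge16.5\,\mu_p+12\,g_A-43.85
-\kappa\,\big[1-(g_A-\tfrac23)^2\big]. \label{kappa}
\end{equation}

The published PFSA results of refs.~\cite{source,boffi,melde} obey the bounds,
which also account for most of the large boost effect reported there. The GBE
value $\mu_p=2.70$ alone forces $r_p^2\ge0.67$~fm$^2$ through eq.~(\ref{I}).
The calculated value is $0.824$~fm$^2$, and the nonrelativistic one is
$0.10$~fm$^2$.

The measured values~\cite{pdg} are $\mu_p=2.79285$, $\mu_n=-1.91304$,
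$g_A=1.2754(13)$, $r_p=0.8409(4)$~fm and $r_n^2=-0.1155(17)$~fm$^2$. With
$M=938.3$~MeV the comparison is as follows.
\begin{center}
\begin{tabular}{llll}
\hline
wave function&input&lower bound&experiment\\ \hline
any&$\mu_p$&$r_p\ge0.860$ fm&$0.8409(4)$ fm\\
any&$\mu_p,\ g_A$&$r_p\ge0.880$ fm&$0.8409(4)$ fm\\
$L=0$&$\mu_p,\ \mu_n$&$r_p^2+2r_n^2\ge0.729$ fm$^2$&$0.476(3)$ fm$^2$\\
\hline
\end{tabular}
\end{center}
For $\kappa=1$ the last two bounds become $0.864$~fm and $0.68$~fm$^2$. For
the extreme value $\kappa=\frac94$ they become $0.844$~fm and $0.63$~fm$^2$.
The conflict thus persists over the whole family, although at this extreme the
margin for the proton is small enough for isospin breaking and radiative
corrections to matter.

These results do not supply a better fit to the form factors, and the
constants in the bounds are not claimed to be optimal. They show that no
three-quark Hamiltonian reproduces the static electroweak properties of the
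nucleon with the standard spectator current. Full agreement needs an
ingredient outside the assumptions made here, such as anomalous quark moments,
genuine exchange currents or components beyond three quarks.

\end{document}
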